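\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts, amsthm, hyperref}

\newcommand{\epsi}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title{Almost tilings near every convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every convex body in $\R^n$ is within Banach--Mazur distance $O(\log(1/\epsi))$ of a convex body with a lattice packing of density at least $(1-\epsi)^n$.
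In particular, a distortion of order $\log n$ turns any convex body into one that packs with density tending to $1$.
We also show that the largest distance ever needed has order exactly $\min\{n,\log(1/\epsi)\}$.
\end{abstract}

\maketitle

\section{Introduction}
Convex bodies in high dimensions can be very bad at packing.
Translates of a ball \cite{KL} or of a simplex fill only an exponentially small part of $\R^n$.
The lower bounds of Schmidt \cite{Schmidt} for symmetric bodies and of Klartag \cite{Klartag2025} for the ball are polynomial multiples of $2^{-n}$.
The same factor $2$ appears in the simultaneous packing and covering constant: Rogers \cite{Rogers} proved that every symmetric convex body has a lattice packing that becomes a covering when the body is enlarged by the factor $3$, and Butler \cite{Butler} lowered this to $2+o(1)$.

Adapting a construction of Klee \cite{Klee}, Swanepoel \cite{Swanepoel} showed that for arbitrary packings of the unit ball of $\ell_p$ the best such factor is $2^{1-1/p}$.
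This value is sensitive to the choice of norm.
De Bernardi, Russo, Sezgek and Somaglia \cite{DRSS} found an equivalent norm on $\ell_2$ for which it drops to $1$, and observed that little else is known about the effect of renorming.
The Euclidean case is special, since Voronoi cells are then convex and can serve as new unit balls \cite{DRS}.

In this paper we ask how much an arbitrary convex body has to be distorted before it almost tiles, and we answer the question up to an absolute constant factor, for all dimensions and all levels of accuracy.
The question is modelled on the isomorphic slicing problem \cite{Klartag2005}.
The main idea is to tilt the facets of the Voronoi cell of a random lattice so as to make room for the given body, and to control the lost volume by the functional Santal\'o inequality.

\section{The distance to an almost tiling}
A \emph{convex body} in $\R^n$ is a compact convex set with non-empty interior.
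We write $o$ for the origin, $B^n$ for the Euclidean unit ball, $K^\circ$ for the polar of $K$, and $\mu$ for the standard Gaussian measure of the Euclidean space at hand.
A lattice $L$ is a \emph{packing lattice} of a convex set $C$ if the sets $C+v$, $v\in L$, have disjoint interiors.
The \emph{lattice packing density} of a convex body $C$ is
\[\delta(C):=\sup\{\vol(C)/\det L: \text{$L$ is a packing lattice of $C$}\}.\]
As Minkowski observed, translates of $C$ form a packing exactly when the corresponding translates of $\frac12(C-C)$ do. Hence
\begin{equation}\label{diff}
\delta(C)\leq\frac{\vol(C)}{\vol(\frac12(C-C))},
\end{equation}
and the same bound holds for the density of any packing by translates.

The \emph{Banach--Mazur distance} $d(K,C)$ is the least $\lambda$ such that some affine image of $C$ contains a translate of $K$ and is contained in $\lambda K$.

\begin{definition}
For a convex body $K\subset\R^n$ and $0\leq\epsi<1$, let
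\[D(K,\epsi):=\inf\{d(K,C): \text{$C$ is a convex body with $\delta(C)\geq(1-\epsi)^n$}\},\]
and let $D_n(\epsi)$ be the supremum of $D(K,\epsi)$ over all $K\subset\R^n$.
\end{definition}

By the theorem of Rogers there is a lattice whose Voronoi cell $V$ satisfies $B^n\subseteq V\subseteq 3B^n$.
Since $\delta(V)=1$, John's theorem gives
\begin{equation}\label{trivial}
1\leq D_n(\epsi)\leq 3n.
\end{equation}

\section{The main theorem}
\begin{theorem}
There are absolute constants $c_1,c_2>0$ such that for all $n\geq1$ and all $0<\epsi\leq1/2$,
\[c_1\min\{n,\log(1/\epsi)\}\leq D_n(\epsi)\leq c_2\min\{n,\log(1/\epsi)\}.\]
\end{theorem}

For fixed $\epsi$ the bound does not depend on the dimension.
For example, every convex body is within a universal distance of one with lattice packing density at least $0.99^n$.
With $\epsi=n^{-2}$ we find that every convex body is within distance $O(\log n)$ of one with a lattice packing that covers all but a fraction $1/n$ of space.
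If the original body is centrally symmetric, then so is the new one, so both statements apply to renormings of finite-dimensional normed spaces.

Exact tiles are much more restricted.
They are centrally symmetric by a theorem of Minkowski, and so have distance at least $n$ from the simplex.
It follows that a convex body of density at least $1-1/n$ can have distance $\Omega(n/\log n)$ from every convex body that tiles by translations.

Section~\ref{lower} proves the lower bound, using the simplex.
We do not know whether the logarithm is also needed for symmetric bodies.
The packings are constructed in Section~\ref{construction}, assuming two estimates of Gaussian measure.
In Section~\ref{position} we find a Euclidean structure in which these estimates hold, which completes the proof.
Section~\ref{infinite} gives a short counterpart in infinite dimensions.

\section{The lower bound}\label{lower}
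Let $S:=\{x\in\R^n: x_i\geq0,\ \sum_i x_i\leq1\}$.
In view of \eqref{diff}, we need to know that a body close to $S$ has a large difference body.

\begin{proposition}\label{simplex}
Let $n\geq2$, let $C$ be a convex body with $z+S\subseteq C\subseteq\lambda S$ for some $z$, and put $\rho:=\vol(\frac12(C-C))/\vol(C)$.
\begin{enumerate}
\item[(i)] If $k$ is an integer with $1\leq k\leq n/2$, then $\rho\geq\bigl(\frac{n}{2k}e^{-2\lambda}\bigr)^k$.
\item[(ii)] If $\lambda\leq n/36$, then $\rho\geq1+\frac12e^{-36\lambda}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $b:=2\lambda/n$.

(i) For a set $I$ of $k$ indices, let $\mathbf 1_I$ be its indicator vector and let $C_I:=\{x\in C: x_i<b\text{ for all }i\in I\}$.
Each point of $C$ has at least $n/2$ coordinates smaller than $b$, so $\sum_I\vol(C_I)\geq(n/2k)^k\vol(C)$.
The sets $C_I-b\mathbf 1_I$ are pairwise disjoint, because the negative coordinates of their points are exactly those in $I$.
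They all lie in $C-kbS$, hence in a translate of $C-kbC$.

By the Brunn--Minkowski inequality, $\vol((1-t)C-tC)^{1/n}$ is concave in $t\in[0,1]$.
It is symmetric about $t=1/2$, and so has its maximum there. Thus
\[(n/2k)^k\leq\frac{\vol(C-kbC)}{\vol(C)}\leq(1+kb)^n\rho\leq e^{2k\lambda}\rho.\]

(ii) Some coordinate, say $x_1$, has mean at most $b/2$ on $C$.
Let $\varphi$ be its probability density, which is positive and continuous on an interval $(\alpha,\beta)$ with $\alpha\geq0$ and $\beta\geq1$.
Then $\int_\alpha^b\varphi\geq1/2$, so $\varphi(s_0)\geq1/(2b)$ for some $s_0\leq b$.
Since $\varphi^{1/(n-1)}$ is concave on $(\alpha,\beta)$ and $9b\leq1/2$,
\begin{equation}\label{density}
\varphi(s)\geq\frac{(1-9b)^n}{2b}\geq\frac{e^{-36\lambda}}{2b}\qquad(b\leq s\leq9b).
\end{equation}
Define $R\colon(\alpha,\beta)\to(\alpha,\beta)$ by $\int_\alpha^{R(s)}\varphi=\int_s^\beta\varphi$, and let $r(s):=-R'(s)=\varphi(s)/\varphi(R(s))$.
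The section of $\frac12(C-C)$ at $x_1=(s-R(s))/2$ contains half the difference of the sections of $C$ at $s$ and $R(s)$.
Its $(n-1)$-volume is therefore at least $\sqrt{\varphi(s)\varphi(R(s))}\vol(C)$, and integration gives
\[\rho\geq\int_\alpha^\beta\frac{1+r(s)}{2\sqrt{r(s)}}\,\varphi(s)\,ds.\]
The fraction is always at least $1$, and is at least $5/4$ where $r\leq1/4$.
As $\int_b^{9b}r\leq R(b)\leq b$, we have $r\leq1/4$ on a subset of $[b,9b]$ of length at least $4b$.
Now \eqref{density} gives the claim.
\end{proof}

Suppose that in addition $\delta(C)\geq(1-\epsi)^n$, so that $\rho\leq(1-\epsi)^{-n}$.
If $n^{-2}\leq\epsi\leq1/16$, take $k:=\lceil n\sqrt\epsi\rceil\leq2n\sqrt\epsi$.
Then $\rho\leq e^{2k}$, and (i) gives $2\lambda+2\geq-\log(4\sqrt\epsi)$.
If $\epsi\leq n^{-2}$, then $\rho\leq1+2\sqrt\epsi$, and (ii) gives $\lambda>n/36$ or $36\lambda\geq-\log(4\sqrt\epsi)$.
Together with $\lambda\geq1$, which also settles the cases $\epsi>1/16$ and $n=1$, this proves the lower bound of the Theorem with $c_1=1/75$.
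The argument applies equally to non-lattice packings by translates.

\section{Constructing a dense packing}\label{construction}
In the application, $A$ below is a large copy of the given body, and $\frac n8G^\circ$ contains a small copy.

\begin{proposition}\label{packing}
Let $0<\epsi\leq10^{-5}$ and $n\geq20\log(1/\epsi)$.
Let $A$ and $G=-G$ be convex bodies in $\R^n$ with $\mu(A),\mu(G)\geq\exp(-\epsi^7n)$.
Then there is a closed convex set $P=-P$ with a packing lattice $L$ such that
\[\tfrac n8G^\circ\subseteq P\quad\text{and}\quad\vol(P\cap A)\geq(1-\epsi)^n\det L.\]
\end{proposition}
\begin{proof}
For $v\in\R^n$, let $p(v)$ be the point of $2G$ nearest to $v$.
The map $p$ is odd and vanishes only at $o$.
Given a lattice $L$, define
\[P:=\{x: 2\ip{x}{p(v)}\leq\ip{v}{p(v)}\text{ for all }v\in L\setminus\{o\}\}.\]
This set is closed, convex and symmetric.
The hyperplane through $v/2$ with normal $p(v)$ separates $P$ from $P+v$, so $L$ is a packing lattice of $P$.
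If $v\in2G$, the inequality indexed by $v$ is the one that appears in the definition of the Voronoi cell.

To measure the effect of the other inequalities, we use the even function
\[\psi(y):=\max_{q\in G}\bigl(2\ip qy-\abs q^2\bigr).\]
It satisfies $\psi(y)\leq\abs y^2$, with equality on $G$.
We claim that for all $x$ and $v$,
\begin{equation}\label{key}
\psi(x-v)\leq\abs x^2+\ip{v}{p(v)}-2\ip{x}{p(v)}.
\end{equation}
Indeed, write $p=p(v)$ and let $q\in G$.
The nearest point property gives $\ip{2q}{v-p}\leq\ip{p}{v-p}$, whence
\[2\ip{q}{v-x}-\abs q^2\leq2\ip{q}{p-x}-\abs q^2+\ip{p}{v-p}\leq\abs{p-x}^2+\ip{p}{v-p}.\]
The last expression equals the right-hand side of \eqref{key}.

There are two consequences.
First, if $x$ violates the inequality indexed by $v$, then $\psi(x-v)<\abs x^2$.
Second, $\psi(v)\leq\ip{v}{p(v)}$.
Since $2\ip{x}{p(v)}\leq n/2$ for $x\in\frac n8G^\circ$, it follows that $\frac n8G^\circ\subseteq P$ as soon as
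\begin{equation}\label{short}
\psi(v)\geq n/2\quad\text{for all }v\in L\setminus\{o\}.
\end{equation}

The functional Santal\'o inequality \cite{Ball, AKM} states that an even convex function $\phi$ with $0<\int e^{-\phi}<\infty$ and its Legendre transform $\phi^*$ satisfy $\int e^{-\phi}\int e^{-\phi^*}\leq(2\pi)^n$.
Take $\phi(q)=\abs q^2/2$ on $G$ and $\phi=\infty$ elsewhere.
Then $\phi^*=\psi/2$, so
\begin{equation}\label{santalo}
\int_{\R^n}e^{-\psi/2}\leq\frac{(2\pi)^{n/2}}{\mu(G)}.
\end{equation}
With $\omega:=(2\pi e)^{n/2}$ and $\eta:=\epsi^7n$, this yields
\begin{equation}\label{level}
\vol\{\psi\leq n+u\}\leq\omega e^{u/2+\eta}\qquad(u\in\R).
\end{equation}

We choose $L$ according to the invariant probability measure on lattices of determinant $\Delta$.
By Siegel's theorem \cite{Siegel}, $\E\sum_{v\in L\setminus\{o\}}f(v)=\Delta^{-1}\int f$ for non-negative measurable $f$.
The value of $\Delta$ depends on the size of $n$.

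\smallskip\noindent\emph{Case 1: $n\geq\epsi^{-3}$.}
Let $u:=\epsi n/4$ and $A':=\{x\in A: n-u\leq\abs x^2\leq n+u\}$.
The standard tail bound $2e^{-u^2/(8n)}$ for the chi-square distribution gives
\[\mu(A')\geq e^{-\eta}-2e^{-\epsi^2n/128}\geq\tfrac12e^{-\eta},\]
and hence $\vol(A')\geq\frac12\omega e^{-u/2-\eta}$.

Take $\Delta:=8\omega e^{u/2+\eta}$.
By Siegel's theorem, \eqref{key} and \eqref{level}, each $x\in A'$ lies outside $P$ with probability at most $1/8$.
Thus $\vol(P\cap A')\geq\frac12\vol(A')$ with probability at least $3/4$.
Likewise, \eqref{short} fails with probability at most $1/8$.
So some $L$ satisfies both \eqref{short} and
\[\frac{\vol(P\cap A)}{\Delta}\geq\frac{e^{-u-2\eta}}{32}\geq e^{-\epsi n}\geq(1-\epsi)^n.\]

\smallskip\noindent\emph{Case 2: $n<\epsi^{-3}$.}
Here we compare $P$ with the Voronoi cell $V$ of $L$.
Let $B:=\sqrt nB^n$ and
\[M:=\{\psi\leq n\}\setminus(G\cap A).\]
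We claim that every $x\in V\cap B$ outside $P\cap A$ belongs to $M+L$.
If $x\notin G\cap A$, then $x\in M$.
Otherwise $x\in G$, and $x$ violates the inequality indexed by some $v$.
As $x\in V$, we have $v\notin2G$, so $x-v\notin G$.
Also $\psi(x-v)<\abs x^2\leq n$, so $x-v\in M$.
This proves the claim, and since $V$ is a fundamental domain,
\begin{equation}\label{voronoi}
\vol(P\cap A)\geq\vol(V\cap B)-\vol(M).
\end{equation}
By \eqref{santalo} and $\eta\leq\epsi^4$,
\[\vol(M)\leq e^{n/2}\int_{\R^n\setminus(G\cap A)}e^{-\psi/2}\leq\omega\Bigl(\frac1{\mu(G)}-\mu(G\cap A)\Bigr)\leq4\eta\omega.\]

Take $\Delta:=\vol(B)/\theta$, where $\theta:=8/\epsi$.
Stirling's formula gives $\omega\leq3\sqrt n\vol(B)$, so $\omega/\Delta\leq24\epsi^{-5/2}$.
Therefore $\vol(M)/\Delta\leq96\epsi^{3/2}\leq\epsi/2$.
Also, by \eqref{level}, condition \eqref{short} fails with probability at most $48\epsi^{-5/2}e^{-n/4}<1/4$.

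It remains to bound $\vol(V\cap B)$.
Choose $L$ at random and then $x$ uniformly in $V$, and count the points of $L$ in $x+B$.
This number has mean $\theta$ and second moment
\[\frac1\Delta\E\sum_{v\in L}\vol(B\cap(B+v))=\theta+\theta^2.\]
By Chebyshev's inequality it vanishes with probability at most $1/\theta$.
It vanishes exactly when $x\notin B$, so $\vol(V\setminus B)\leq\epsi\Delta/2$ with probability at least $3/4$.
By \eqref{voronoi}, some $L$ satisfies both \eqref{short} and $\vol(P\cap A)\geq(1-\epsi)\Delta$, which is more than we need.
\end{proof}

\section{Choosing the Euclidean structure}\label{position}
The following proposition supplies the sets $A$ and $G$.

\begin{proposition}\label{gauss}
There is an absolute constant $\tau_0\geq1$ such that every convex body in $\R^n$ has an affine image $K$, with $o\in\inter K$, for which the sets
\[\tau(K\cap-K)\quad\text{and}\quad\tau(n+1)(K^\circ\cap-K^\circ)\]
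both have Gaussian measure at least $\exp(-ne^{-\tau^2/3000})$ for all $\tau\geq\tau_0$.
If the body is centrally symmetric, then $K=-K$.
\end{proposition}

This belongs to the family of $MM^*$ estimates; see \cite{Pisier} for the classical symmetric theory and \cite{BK, PP} for recent work.
We give a proof of the precise form that we need.
It follows the martingale comparison of Eldan and Lehec \cite{EL}, with stochastic localization replaced by a diffusion in the cone over $K$.
The diffusion comes from the next lemma, in which existence and uniqueness are due to Cheng and Yau \cite{CY} and the curvature bound to Calabi \cite{Calabi}.
See \cite{Fox, Hildebrand} for this formulation.

\begin{lemma}\label{potential}
Let $\Omega\subset\R^m$ be an open convex cone containing no line.
There is a unique smooth convex function $F$ on $\Omega$ that tends to $\infty$ at the boundary and satisfies $\det\nabla^2F=e^{2F}$.
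It satisfies $F(tx)=F(x)-m\log t$ for $t>0$, and the Riemannian metric $\nabla^2F$ has non-positive Ricci curvature.
\end{lemma}

Write $H:=\nabla^2F=(F_{ij})$ and $H^{-1}=(F^{ij})$, and sum over repeated indices.
Differentiating $\log\det H=2F$ gives
\begin{equation}\label{MA}
F^{kl}F_{ikl}=2F_i,\qquad F^{kl}F_{ijkl}=2F_{ij}+T_{ij},\qquad\text{where }T_{ij}:=F^{kp}F^{lq}F_{ikl}F_{jpq}.
\end{equation}
Homogeneity gives $\ip{\nabla F(x)}{x}=-m$, $H(x)x=-\nabla F(x)$ and $F_{ijk}x_k=-2F_{ij}$.
The Ricci tensor of a Hessian metric is $\frac14(T_{ij}-F_{ijk}F^{kp}F^{lq}F_{plq})$, which here equals $\frac14T_{ij}-F_{ij}$.
The curvature bound therefore says that
\begin{equation}\label{ricci}
0\leq T\leq4H.
\end{equation}
These relations are unaffected by a linear change of coordinates.

Now let $m:=n+1$, let $\Omega$ be the open cone generated by $\inter K\times\{1\}$, and let $a$ minimize $F$ on $\inter K\times\{1\}$.
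If $K$ is centrally symmetric, then $a$ is its center, by the uniqueness of $F$.
Choose linear coordinates in which $H(a)=I$.
Then $\nabla F(a)=-a$ and $\abs a^2=m$, and the hyperplane containing $K\times\{1\}$ is $a+a^\perp$.
We identify $\R^n$ with $a^\perp$ and $K$ with $(\overline\Omega-a)\cap a^\perp$.
The closed dual cone $\Omega^*:=\{y:\ip yx\geq0\text{ for all }x\in\Omega\}$ has $a$ in its interior, and
\[(\Omega^*-a)\cap a^\perp=-mK^\circ.\]
Moreover, $-\nabla F(x)\in\Omega^*$ for all $x\in\Omega$.
Indeed, for $y\in\Omega$ the convex function $t\mapsto F(x+ty)=F(y+x/t)-m\log t$ tends to $-\infty$ as $t\to\infty$, and so is decreasing.

\begin{lemma}\label{coupling}
Let $Q$ be either $\overline\Omega-a$ or $\Omega^*-a$.
If $\tau$ exceeds an absolute constant, there are jointly distributed random vectors $g$ and $\xi$ in $\R^m$ such that $g$ is standard Gaussian, $\xi\in\tau Q$, $\E\xi=o$, and $\E\abs{g-\xi}^2\leq me^{-\tau^2/200}$.
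\end{lemma}
\begin{proof}
Let $W$ be a standard Brownian motion in $\R^m$, and solve
\[dX_s=H(X_s)^{-1/2}dW_s,\qquad X_0=a.\]
The function $F(x)+\ip ax$ has compact sublevel sets in $\Omega$, and its drift along $X$ is the constant $m/2$.
Hence $X$ exists and stays in $\Omega$ for all time.

Let $U_s$ be either $H(X_s)$ or $H(X_s)^{-1}$.
By It\^o's formula and \eqref{MA},
\[dU=U^{1/2}\Bigl(\sum_kN_k\,dW^k+R\,ds\Bigr)U^{1/2},\]
where the $N_k$ are symmetric and $\Sigma:=\sum_kN_k^2=H^{-1/2}TH^{-1/2}$.
Here $R=\frac12\Sigma+I$ in the first case and $R=\frac12\Sigma-I$ in the second.
By \eqref{ricci}, $\Sigma\leq4I$ and $R\leq3I$.
For an integer $p\geq1$, the drift of $\tr U^p$ is
\[p\tr(U^pR)+\frac p2\sum_k\sum_{j=1}^{p-1}\tr(U^jN_kU^{p-j}N_k).\]
Diagonalizing $U$ shows that $\tr(U^jN_kU^{p-j}N_k)\leq\tr(U^pN_k^2)$, so this drift is at most $3p^2\tr U^p$.
Thus $e^{-3p^2s}\tr U_s^p$ is a non-negative local supermartingale, and
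\begin{equation}\label{moments}
\E\tr H(X_s)^{\pm p}\leq me^{3p^2s}.
\end{equation}
Put $t:=4/\tau^2$ and $p:=\lfloor\tau^2/40\rfloor$.
For $s\leq t$ and large $\tau$, the expected number of eigenvalues of $H(X_s)$ outside $[1/2,2]$ is at most
\begin{equation}\label{eigen}
2m\,2^{-p}e^{3p/10}\leq me^{-\tau^2/200}.
\end{equation}

If $Q=\overline\Omega-a$, let $Z_s:=X_s-a$.
If $Q=\Omega^*-a$, let $Z_s:=-e^{-s}\nabla F(X_s)-a$; the first identity in \eqref{MA} then gives $dZ_s=-e^{-s}H(X_s)^{1/2}dW_s$.
After changing the sign of $W$ in the second case, we have in both cases
\[Z_t=\int_0^t\sigma_s\,dW_s\in Q\]
with $\sigma_s$ positive definite.
By \eqref{moments}, $Z$ is a square-integrable martingale.

Obtain $\sigma_s'$ from $\sigma_s$ by raising all eigenvalues below $1/2$ to $1/2$, and set $Z'_s:=\int_0^s\sigma'\,dW$.
For large $\tau$ and $s\leq t$, each altered eigenvalue comes from an eigenvalue of $H(X_s)$ outside $[1/2,2]$.
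By \eqref{eigen},
\[\E\abs{Z_t'-Z_t}^2\leq\tfrac t4\,me^{-\tau^2/200}.\]
Let $J:=\frac12(\sigma')^{-1}\leq I$, and let $W'$ be an independent Brownian motion.
Then $dY=J\,dW+(I-J^2)^{1/2}dW'$, $Y_0=o$, defines a Brownian motion $Y$, and the martingale $Z'-Y/2$ has zero covariation with $Y$.
Every bounded function of $Y_t$ is a constant plus a stochastic integral against $Y$.
Therefore $\E(Z_t'\mid Y_t)=Y_t/2$.

Take $g:=Y_t/\sqrt t$ and $\xi:=\tau\E(Z_t\mid Y_t)$.
Then $\xi\in\tau Q$ by convexity, $\E\xi=o$, and $g-\xi=\tau\E(Z_t'-Z_t\mid Y_t)$.
The required estimate follows from $\tau^2t/4=1$.
\end{proof}

The next lemma converts such a coupling into a bound for Gaussian measure.
Its second half combines arguments of Schechtman, Schlumprecht and Zinn \cite{SSZ} and of Milman and Pajor \cite{MP}.

\begin{lemma}\label{recursion}
Let $Q\subseteq\R^m$ be closed and convex with $o\in\inter Q$, and let $Q_0:=Q\cap-Q$.
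If $g$ is standard Gaussian and $\xi$ is a random vector in $Q$ with $\E\xi=o$, then
\[\mu(3Q_0)\geq\exp\bigl(-36\,\E\abs{g-\xi}^2\bigr)\,\mu(6Q_0)^2.\]
\end{lemma}
\begin{proof}
Let $r:=g-\xi$ and $y:=g+g'/6$, where $g'$ is an independent standard Gaussian vector.
For $\theta\in\R^m$, integration over $g'$ and the symmetry of $Q_0$ give
\begin{align*}
\E_{g'}\bigl(e^{\ip\theta y}\mathbf 1_{\{y-\xi\in Q_0\}}\bigr)
&=e^{\ip\theta\xi-18\abs r^2}\int_{6Q_0}e^{\ip{\theta/6+6r}{u}}\,d\mu(u)\\
&\geq e^{\ip\theta\xi-18\abs r^2}\mu(6Q_0).
\end{align*}
The vector $6y/\sqrt{37}$ is standard Gaussian, and lies in $2Q$ whenever $y-\xi\in Q_0$.
By Jensen's inequality and $\E\xi=o$,
\[\zeta:=\inf_\theta\int_{2Q}e^{\ip\theta x}\,d\mu(x)\geq e^{-18\E\abs r^2}\mu(6Q_0).\]

It remains to show that $\mu(3Q_0)\geq\zeta^2$.
As $o\in\inter Q$, the infimum is attained at some $\theta$.
The log-concave function $f(x):=e^{\ip\theta x}\mathbf 1_{2Q}(x)$ then satisfies $\int f\,d\mu=\zeta$ and $\int xf(x)\,d\mu(x)=o$.
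Define
\[h(u):=\int f\Bigl(\frac{u+v}{\sqrt2}\Bigr)f\Bigl(\frac{u-v}{\sqrt2}\Bigr)\,d\mu(v).\]
By rotation invariance, $\int h\,d\mu=\zeta^2$ and $\int uh(u)\,d\mu(u)=o$.
By Pr\'ekopa's theorem $h$ is log-concave.
It is positive near $o$, so there is a $w$ with $h(u)\leq h(o)e^{\ip wu}$ for all $u$. Hence
\[\mu(2\sqrt2\,Q_0)=h(o)\geq\int h(u)e^{-\ip wu}\,d\mu(u)\geq\int h(u)(1-\ip wu)\,d\mu(u)=\zeta^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gauss}]
Let $Q$ be either of the sets in Lemma~\ref{coupling}, and put $Q_0:=Q\cap-Q$ and $\Phi(\tau):=-\log\mu(\tau Q_0)$.
Applying Lemma~\ref{recursion} to $\tau Q$, we obtain for large $\tau$ that
\[\Phi(3\tau)\leq36me^{-\tau^2/200}+2\Phi(6\tau).\]
Since $Q_0$ contains a ball around $o$, $2^j\Phi(3\cdot2^j\tau)\to0$ as $j\to\infty$.
Iterating, and using $m\leq2n$, we find
\[\Phi(3\tau)\leq36m\sum_{j\geq0}2^je^{-4^j\tau^2/200}\leq ne^{-\tau^2/300}\]
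once $\tau$ exceeds an absolute constant.
Finally, the Gaussian measure of a section of $\tau Q_0$ parallel to $a^\perp$ is an even log-concave function of its height.
The central section thus has measure at least $\mu(\tau Q_0)$.
For the two choices of $Q$, these central sections are the two sets in the proposition.
\end{proof}

\begin{proof}[Proof of the upper bound]
By \eqref{trivial} and the monotonicity of $D_n(\epsi)$ in $\epsi$, we may assume that $\epsi\leq10^{-5}$ and $n\geq20\log(1/\epsi)$.
Put $K$ in the position of Proposition~\ref{gauss}, and let $\tau^2:=\max\{\tau_0^2,\,21000\log(1/\epsi)\}$.
Proposition~\ref{packing} applies to
\[A:=\tau K\quad\text{and}\quad G:=\tau(n+1)(K^\circ\cap-K^\circ).\]
The resulting convex body $C:=P\cap\tau K$ has $\delta(C)\geq(1-\epsi)^n$, and is symmetric if $K$ is.
Since $\frac n8G^\circ\supseteq\frac1{16\tau}K$, we have $\frac1{16\tau}K\subseteq C\subseteq\tau K$.
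Therefore $d(K,C)\leq16\tau^2=O(\log(1/\epsi))$.
\end{proof}

\section{Infinite dimensions}\label{infinite}
For a normed space $X$, let $\gamma^*(X)$ be the infimum of all $R$ for which some subgroup of $X$, with all non-zero elements of norm at least $2$, comes within distance $R$ of every point.
This is the lattice version of the constant studied in \cite{Swanepoel}.
In infinite dimensions there is a much easier renorming result for it, based on Klee's construction in the group form of \cite{DRS}.

\begin{proposition}\label{separable}
Let $X$ be a separable infinite-dimensional normed space and let $0<\epsi<1$.
There is a norm $N$ with $\epsi\norm x\leq N(x)\leq\norm x/\epsi$ such that $\gamma^*(X,N)\leq(1+\epsi)/(1-\epsi)$.
\end{proposition}
\begin{proof}
Let $(x_k)$ be dense in $X$.
Choose unit vectors $e_k$ and norm-one functionals $f_k$ recursively, so that $f_j(e_k)=0$ for $j<k$, $f_k(e_k)=1$, and $f_k$ vanishes on $E_k:=\operatorname{span}\{x_1,\dots,x_k,e_1,\dots,e_{k-1}\}$.
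This is possible because every infinite-dimensional subspace contains a unit vector at distance $1$ from $E_k$ \cite[Lemma~2.c.8]{LT}.
Define
\[N_0:=\epsi\norm\cdot,\qquad N_k:=\max\{N_{k-1},\,(1-\epsi)N_{k-1}+\abs{f_k}\},\qquad N:=\sup_kN_k.\]
By induction $N_k\leq\norm\cdot/\epsi$.
Also $N=N_{k-1}$ on $E_k$, $N_{k-1}(e_k)=\epsi$, and $N(e_k)\leq1+\epsi$.

Let $L_0:=\{o\}$.
If $x_k$ has $N$-distance at most $1$ from $L_{k-1}$, set $L_k:=L_{k-1}$, and otherwise set $L_k:=L_{k-1}+\Z(x_k+e_k)$.
Every point has $N$-distance at most $1+\epsi$ from the group $\bigcup_kL_k$.
An element added at step $k$ has the form $y=v+j(x_k+e_k)$, with $v\in L_{k-1}\subseteq E_k$ and $j\neq0$.
If $\abs j\geq2$, then $N(y)\geq\abs{f_k(y)}\geq2$.
If $\abs j=1$, then $N_{k-1}(y)\geq1-\epsi$, so $N(y)\geq(1-\epsi)^2+1\geq2(1-\epsi)$.
Rescaling the group completes the proof.
\end{proof}

We do not know whether a distortion depending only on $\epsi$ can also achieve $\gamma^*\leq1+\epsi$ in all finite dimensions.
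The Theorem bounds the volume left uncovered, but does not give such a bound on the size of the largest hole.

\end{document}
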